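\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\zp{{\mathbb Z}_+}
\def\RR{{\cal R}}
\def\ccc{{\mathfrak c}}
\def\dist{\operatorname{dist}}
\def\leq{\leqslant}
\def\geq{\geqslant}

\title{On algebraic similarity to the Volterra operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short elementary proof is given of Shkarin's theorem describing the
bounded operators on Banach spaces that are algebraically similar to
the Volterra operator on $C[0,1]$. Each such operator splits into an
invertible part and a shift. The two parts are classified by two
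dimensions, and both dimensions are computed from explicit families of
vectors. Shkarin's sufficient condition for an operator to determine
the topology of a Banach space is also given a short proof, which does
not use one of its hypotheses.
\end{abstract}

\section{Introduction}

We work with complex vector spaces. The symbol $\dim$ means algebraic
dimension, $\ccc=2^{\aleph_0}$ and $\zp=\{0,1,2,\dots\}$. Following
\cite{shk}, we call linear operators $T:X\to X$ and $S:Y\to Y$
{\it similar} if $GT=SG$ for some linear bijection $G:X\to Y$, with no
continuity required of $G$. A bounded operator $T$ on a Banach space
$X$ {\it determines the topology} of $X$ if every complete norm that
makes $T$ bounded is equivalent to the given one. Villena asked whether
the Volterra operator
$$
V:C[0,1]\to C[0,1],\qquad Vf(x)=\int_0^x f(t)\,dt,
$$
has this property. Shkarin obtained a negative answer from the
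following result \cite[Theorem~1.2]{shk}.

\begin{theorem}\label{main}
For a bounded linear operator $T$ on a Banach space $X$ with
$\dim X=\ccc$, the following are equivalent:
\begin{itemize}
\item[{\bf (C1)}] $T$ is similar to $V$;
\item[{\bf (C2)}] $T$ is injective and quasinilpotent, and for some
$m\in\zp$,
\begin{equation}\label{descent}
\overline{T^m(X)}=\overline{T^{m+1}(X)}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{corollary}[\cite{shk}]\label{villena}
$V$ does not determine the topology of $C[0,1]$.
\end{corollary}

\begin{proof}
Integration on $L_2[0,1]$ satisfies (C2) with $m=0$, so a linear
bijection $G:C[0,1]\to L_2[0,1]$ intertwines it with $V$. The norm
$\|Gf\|_2$ is complete and makes $V$ bounded. It is not equivalent to
the uniform norm, since $C[0,1]$ is not reflexive.
\end{proof}

The purpose of this note is to prove Theorem~\ref{main} simply. The
only earlier proof known to us occupies Sections~2--6 of \cite{shk}. It
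builds the similarity by hand from maximal independent families, and it
uses auxiliary Fr\'echet spaces, Eidelheit's theorem on the moment
problem, Kronecker's theorem and a Cantor scheme. We keep the
similarity invariants found there, but need none of this machinery and
no result of \cite{shk}. Apart from the inverse mapping theorem and the
basic facts on the spectrum, we use one textbook result
\cite[Theorem~4.13]{rud}:
\begin{equation}\label{onto}
\begin{array}{l}
\text{\it a bounded operator between Banach spaces is onto}\\
\text{\it if its adjoint is bounded below.}
\end{array}
\end{equation}

The same paper contains a second result \cite[Theorem~1.5]{shk}. It is
the next theorem, under the extra assumption that
$\overline{T^{n+1}(X)}$ has finite codimension in $\overline{T^n(X)}$
for some $n$. Problem~1 of \cite{shk} asks whether that assumption can
be dropped. A standard argument of automatic continuity theory shows
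that it can.

\begin{theorem}\label{norm}
An injective bounded linear operator $T$ on a Banach space $X$ with
$\bigcap_{n=0}^\infty\overline{T^n(X)}=\{0\}$ determines the topology
of $X$.
\end{theorem}

In Section~2 condition (\ref{descent}) is put in algebraic form. In
Section~3 the operator is split into two parts, whose sizes are found
in Section~4. Theorem~\ref{main} follows in Section~5. Section~6, which
is independent of the others, proves Theorem~\ref{norm}. Section~7
records the sources of the ideas used.

\section{Stable operators}

For a linear operator $T$ on $X$ put $X_T=\bigcap_{n=0}^\infty T^n(X)$.
The following notion is due to Allan \cite{al96,al98}. For injective
operators it is equivalent to the tameness of \cite{shk}.

\begin{definition}
$T$ is {\it stable} if for every sequence $\{x_n\}_{n\in\zp}$ in $X$
the system
\begin{equation}\label{system}
u_n=x_n+Tu_{n+1}\qquad(n\in\zp)
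\end{equation}
has a solution $\{u_n\}_{n\in\zp}$ in $X$.
\end{definition}

\begin{lemma}\label{stable}
A bounded quasinilpotent operator $T$ on a Banach space $X$ is stable
if and only if $(\ref{descent})$ holds for some $m$. If in addition
$T^m\neq0$, then $X_T\neq\{0\}$.
\end{lemma}

\begin{proof}
Assume (\ref{descent}). Fix a sequence $\{x_n\}$, a vector $v_0\in X$
and $\varepsilon>0$. Since $T^m(v_n-x_n)\in\overline{T^{m+1}(X)}$
whatever $v_n$ is, we can choose $v_1,v_2,\dots$ in turn so that the
errors $r_n=x_n+Tv_{n+1}-v_n$ satisfy $\|T^mr_n\|\leq\varepsilon$. By
quasinilpotence, $C=\sum_{k=0}^\infty\|T^k\|<\infty$. As
$\|T^kr_{n+k}\|\leq\varepsilon\|T^{k-m}\|$ for $k\geq m$, we may define
$$
u_n=v_n+\sum_{k=0}^\infty T^kr_{n+k}.
$$
Then $u_n-Tu_{n+1}=v_n-Tv_{n+1}+r_n=x_n$, so $T$ is stable. Note also
that $\|T^mu_0-T^mv_0\|\leq C\varepsilon$. If $T^m\neq0$, take all
$x_n=0$ and choose $v_0$ and $\varepsilon$ with
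$\|T^mv_0\|>C\varepsilon$. Then $u_0\neq0$ and $u_0=T^nu_n$ for every
$n$, so $X_T\neq\{0\}$.

Assume now that (\ref{descent}) fails for every $m$. Then each $T^n(X)$
contains vectors arbitrarily far from $T^{n+1}(X)$, and we can choose
$x_0,x_1,\dots$ in turn so that
$$
\dist\bigl(x_0+Tx_1+\dots+T^nx_n,\ T^{n+1}(X)\bigr)\geq n .
$$
A solution of (\ref{system}) would satisfy
$u_0=x_0+\dots+T^nx_n+T^{n+1}u_{n+1}$, and hence $\|u_0\|\geq n$ for
all $n$. Thus $T$ is not stable.
\end{proof}

\section{Similarity of stable operators}

In this section and the next, $T$ is a bounded injective quasinilpotent
operator on a Banach space $X\neq\{0\}$.

\begin{lemma}\label{entire}
If $h$ is a non-zero entire function, then $h(T)$ is injective and maps
$X_T$ onto itself.
\end{lemma}

\begin{proof}
The operator $T$ maps $X_T$ onto itself, because $Ty\in T^{n+1}(X)$ is
equivalent to $y\in T^n(X)$. Write $h(z)=z^kg(z)$ with $g(0)\neq0$. The
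spectrum of $g(T)$ is $\{g(0)\}$, so $g(T)$ is invertible. Both $g(T)$
and its inverse commute with $T$ and therefore preserve $X_T$. The
lemma follows from $h(T)=T^kg(T)$.
\end{proof}

Let $T_0$ be the restriction of $T$ to $X_T$, and let $\RR=\C(z)$ be
the field of rational functions. By Lemma~\ref{entire}, the formula
$(p/q)\cdot x=q(T_0)^{-1}p(T_0)x$ makes $X_T$ a vector space over
$\RR$, in which $T_0$ is multiplication by $z$. For a vector space $E$,
let $S_E$ be the shift $(a_0,a_1,\dots)\mapsto(0,a_0,a_1,\dots)$ on the
space $E^{\zp}$ of all sequences in $E$.

\begin{proposition}\label{split}
If $T$ is stable and $X=E\oplus T(X)$ algebraically, then $T$ is
similar to $T_0\oplus S_E$.
\end{proposition}

\begin{proof}
Every vector is uniquely of the form $a+Tu$ with $a\in E$ and $u\in X$.
Hence each $x\in X$ determines unique sequences $a_n\in E$ and
$u_n\in X$ with
$$
u_0=x,\qquad u_n=a_n+Tu_{n+1}\quad(n\in\zp).
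$$
Put $Jx=(a_0,a_1,\dots)$. The map $J:X\to E^{\zp}$ is linear, satisfies
$JT=S_EJ$, and is onto by stability. Its kernel is $X_T$. Indeed,
$Jx=0$ gives $x=T^nu_n$ for all $n$, while $JT^n=S_E^nJ$ shows that the
first $n$ entries of $Jx$ vanish for $x\in T^n(X)$.

By Lemma~\ref{entire}, $X$ is a torsion-free $\C[z]$-module under
$p\cdot x=p(T)x$. It therefore embeds in its module of fractions
$\{x/q:x\in X,\ 0\neq q\in\C[z]\}$, which is a vector space over $\RR$
containing $X_T$ as an $\RR$-subspace. Choose an $\RR$-linear
projection of this space onto $X_T$, and let $P$ be its restriction to
$X$. Then $PT=T_0P$ and $X=X_T\oplus\ker P$. Since $J$ is onto and has
kernel $X_T$, the map $x\mapsto(Px,Jx)$ is a bijection of $X$ onto
$X_T\oplus E^{\zp}$. It intertwines $T$ with $T_0\oplus S_E$.
\end{proof}

\section{Algebraic dimensions}

\begin{lemma}\label{dim1}
If $X_T\neq\{0\}$, then $\dim_\RR X_T\geq\ccc$.
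\end{lemma}

\begin{proof}
Take $0\neq x\in X_T$. We show that the vectors $e^{\lambda T}x\in X_T$,
$\lambda\in\R$, are linearly independent over $\RR$. After clearing
denominators, a non-trivial relation among them reads $h(T)x=0$, where
$h(z)=\sum_{j=1}^k p_j(z)e^{\lambda_jz}$ with distinct $\lambda_j$ and
non-zero polynomials $p_j$. The function $h$ is non-zero, as the term
with the largest $\lambda_j$ dominates when $z\to+\infty$. This
contradicts Lemma~\ref{entire}.
\end{proof}

\begin{lemma}\label{dim2}
$\dim X/T(X)\geq\ccc$.
\end{lemma}

\begin{proof}
First, $T(X)$ has infinite codimension. If $X=F\oplus T(X)$ with
$\dim F<\infty$, then $(v,x)\mapsto v+Tx$ is a bounded bijection
$F\times X\to X$. The inverse mapping theorem gives $c>0$ with
$\|Tx\|\geq c\|x\|$ for all $x$. Hence $\|T^n\|\geq c^n$, contrary to
quasinilpotence.

Next we construct $w_n\in X$ and $f_n\in X^*$, $n\in\zp$, with
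$$
f_n(w_k)=\delta_{nk},\qquad \|w_n\|\leq1,\qquad
\|f_n\circ T\|\leq1/n!\,.
$$
Suppose the terms with indices below $n$ are chosen. Then
$Qx=x-\sum_{k<n}f_k(x)w_k$ is a bounded projection onto
$N=\bigcap_{k<n}\ker f_k$ with finite dimensional kernel (for $n=0$,
$Q=I$ and $N=X$). The operator $QT:X\to N$ is not onto, for otherwise
$X=\ker Q+T(X)$. By (\ref{onto}), there is $g\in N^*$ with $\|g\|=2$
and $\|g\circ QT\|\leq1/n!$. Put $f_n=g\circ Q$ and pick $w_n\in N$
with $\|w_n\|\leq1$ and $g(w_n)=1$. This completes the step.

For $0<t<1$ let $y_t=\sum_{n=0}^\infty t^nw_n$, so that $f_n(y_t)=t^n$.
Suppose that $c_1y_{t_1}+\dots+c_ky_{t_k}=Tu$ with $t_1>\dots>t_k$ and
$c_1\neq0$. Applying $f_n$, we get
$$
|c_1t_1^n+\dots+c_kt_k^n|\leq\|u\|/n!\,.
$$
Dividing by $t_1^n$ and letting $n\to\infty$ gives $c_1=0$, a
contradiction. So the vectors $y_t$ are linearly independent modulo
$T(X)$.
\end{proof}

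\section{Proof of Theorem~\ref{main}}

The operator $V$ is injective, and it is quasinilpotent because
$\|V^n\|\leq1/n!$. The ranges of $V$ and $V^2$ have the same closure
$\{f:f(0)=0\}$, since they lie in this subspace and contain all smooth
functions vanishing near $0$. Thus $V$ satisfies (C2), and it is stable
by Lemma~\ref{stable}. Also $\dim C[0,1]=\ccc$.

Assume (C1). Injectivity, bijectivity of $T-\lambda I$ for
$\lambda\neq0$, and stability are algebraic properties, so they pass
from $V$ to $T$. Hence $T$ is injective and quasinilpotent, and
Lemma~\ref{stable} gives (\ref{descent}). This is (C2).

Assume (C2). By Lemma~\ref{stable}, $T$ is stable and $X_T\neq\{0\}$.
By Proposition~\ref{split}, $T$ is similar to $T_0\oplus S_E$, where
$E$ is an algebraic complement of $T(X)$. Lemmas~\ref{dim1}
and~\ref{dim2}, together with $\dim X=\ccc$, give
$$
\dim_\RR X_T=\dim E=\ccc .
$$
Up to similarity, $T_0$ depends only on $\dim_\RR X_T$, because
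$\RR$-linear bijections commute with multiplication by $z$. Likewise
$S_E$ depends only on $\dim E$. So any two operators satisfying (C2) on
Banach spaces of dimension $\ccc$ are similar. As $V$ is one of them,
(C1) follows. \qed

\section{Proof of Theorem~\ref{norm}}

Suppose that $\|\cdot\|_1$ is a complete norm on $X$, not equivalent to
$\|\cdot\|$, and that $\|Tx\|_1\leq b\|x\|_1$ for all $x$, where
$b\geq1$. Closures and distances below refer to $\|\cdot\|$. By the
inverse mapping and closed graph theorems, there are $s\neq0$ and
$y_i\in X$ with $\|y_i\|_1\to0$ and $\|y_i-s\|\to0$. Every $T^ns$ is
non-zero, so the hypothesis provides integers $0=n_0<n_1<\dots$ with
$T^{n_k}s\notin\overline{T^{n_{k+1}}(X)}$. Choose $x_0,x_1,\dots$ in
turn so that
$$
\|x_k\|_1\leq2^{-k}b^{-n_k},\qquad
\dist\biggl(\sum_{j=0}^kT^{n_j}x_j,\ T^{n_{k+1}}(X)\biggr)>k .
$$
This is possible: the second inequality holds for $x_k=\lambda s$ with
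$\lambda$ large, and then both hold for $x_k=\lambda y_i$ with $i$
large. The series $x=\sum_{j=0}^\infty T^{n_j}x_j$ converges in
$\|\cdot\|_1$, and so does the series on the right of
$$
x-\sum_{j=0}^kT^{n_j}x_j=T^{n_{k+1}}\sum_{j>k}T^{n_j-n_{k+1}}x_j .
$$
Hence $\|x\|>k$ for every $k$, which is impossible. \qed

\section{Concluding remarks}

\noindent{\bf 1.} The plan of classifying $T$ by $\dim X/T(X)$ and
$\dim_\RR X_T$, after replacing (\ref{descent}) by an algebraic
condition, is Shkarin's. Lemma~\ref{stable} is a Mittag-Leffler
argument with the correcting series written out. The link between
condition (\ref{descent}), formal power series and stability goes back
to Allan's work on Banach algebras \cite{al72,al96,al98}. See also
Thomas \cite{tho} for its role in the functional calculus.
Proposition~\ref{split} is an algebraic Wold decomposition. It is a
case of the classical structure theory of divisible and complete
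modules \cite{kap}, and it replaces Sections~2 and~3 of \cite{shk}.

\smallskip

\noindent{\bf 2.} The other main savings are in Section~4. The
exponentials of Lemma~\ref{dim1} replace Lemmas~4.1 and~4.2 and
Proposition~4.4 of \cite{shk}. Lemma~\ref{dim2} replaces Lemmas~4.5
and~4.6 there. Its vectors $\sum t^nw_n$ come from the familiar proof
that an infinite dimensional Banach space has dimension at least
$\ccc$. The auxiliary results of \cite{shk} also cover Fr\'echet
spaces, a generality that Theorem~\ref{main} does not need and that we
do not claim.

\smallskip

\noindent{\bf 3.} The argument of Section~6 is the gliding hump behind
the stability lemma for separating spaces \cite[Lemma~1.6]{sin}, from
which Theorem~\ref{norm} can also be deduced.

\smallskip

\noindent{\bf 4.} Corollary~\ref{villena} does not require the
dimension counts. Let $T$ be any bounded injective quasinilpotent
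operator on a Banach space with $X_T\neq\{0\}$. The projection $P$ in
the proof of Proposition~\ref{split} was obtained without stability. It
is unbounded, since otherwise $T_0$ would be an invertible
quasinilpotent operator on a non-zero Banach space. The bijection $I+P$
commutes with $T$, so $\|x+Px\|$ is an inequivalent complete norm that
makes $T$ bounded. Divisible subspaces such as $X_T$ are a known source
of discontinuous intertwining operators, see \cite{sin74}.

\begin{thebibliography}{9}

\bibitem{al72} G.~R.~Allan, {\it Embedding the algebra of formal power
series in a Banach algebra}, Proc. London Math. Soc. (3) {\bf 25}
(1972), 329--340.

\bibitem{al96} G.~R.~Allan, {\it Stable inverse-limit sequences, with
application to Fr\'echet algebras}, Studia Math. {\bf 121} (1996),
277--308.

\bibitem{al98} G.~R.~Allan, {\it Stable elements of Banach and
Fr\'echet algebras}, Studia Math. {\bf 129} (1998), 67--96.

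\bibitem{kap} I.~Kaplansky, {\it Infinite Abelian Groups}, revised
edition, University of Michigan Press, Ann Arbor, 1969.

\bibitem{rud} W.~Rudin, {\it Functional Analysis}, second edition,
McGraw-Hill, New York, 1991.

\bibitem{shk} S.~Shkarin, {\it On similarity of quasinilpotent
operators}, arXiv:1209.1461.

\bibitem{sin74} A.~M.~Sinclair, {\it A discontinuous intertwining
operator}, Trans. Amer. Math. Soc. {\bf 188} (1974), 259--267.

\bibitem{sin} A.~M.~Sinclair, {\it Automatic Continuity of Linear
Operators}, London Math. Soc. Lecture Note Series 21, Cambridge
University Press, 1976.

\bibitem{tho} M.~P.~Thomas, {\it Algebra homomorphisms and the
functional calculus}, Pacific J. Math. {\bf 79} (1978), 251--269.

\end{thebibliography}

\end{document}
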